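\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{A local isometry theorem for the Segal--Bargmann transform on a complete real-analytic Riemannian manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a noncompact symmetric space of the complex type, Hall and Mitchell obtained an isometry formula for the Segal--Bargmann transform by analytically continuing an integral over a tube with respect to its radius. We localize their formula at a point and extend it to every complete real-analytic Riemannian manifold, with no bound on the curvature or the injectivity radius, and with an analytic potential allowed. The tube is replaced by small complex balls carrying positive weights determined by the germ of the operator. The singularities cancel for each ball separately, and integration over the centers recovers the $L^2$ norm. On every symmetric space of the noncompact type, a single ball recovers a Gaussian-weighted $L^2$ norm. We also characterize the range of the transform and show that completeness cannot be omitted.
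\end{abstract}

\section{Introduction}

\subsection{Euclidean and compact cases}

Fix $t>0$. For $f\in L^2(\R^d)$ the function $F=e^{t\Delta/2}f$ is entire, and the map $f\mapsto F$ is the Segal--Bargmann transform \cite{Ba}. It satisfies two isometry formulas. To state them, fix $s>t/2$ and put
\[
d\gamma(v)=(2\pi s)^{-d/2}e^{-|v|^2/2s}\,dv .
\]

\begin{theorem}[see \cite{Ba,DH}]\label{rd.thm}
The \textbf{global formula}. We have
\begin{equation}\label{rd.global}
\int_{\R^d}|f(x)|^2dx=\int_{\C^d}|F(x+iY)|^2\frac{e^{-|Y|^2/t}}{(\pi t)^{d/2}}\,dY\,dx .
\end{equation}
The \textbf{local formula}. For each $x\in\R^d$,
\begin{equation}\label{rd.local}
\int_{\R^d}|f(x+v)|^2d\gamma(v)=\int_{\C^d}|F(x+X+iY)|^2\,
\frac{e^{-|X|^2/(2s-t)-|Y|^2/t}}{(\pi^2t(2s-t))^{d/2}}\,dX\,dY .
\end{equation}
\end{theorem}

The second formula is the finer one, since its integral over $x$ is the first. Both have analogs for compact Lie groups \cite{H1,DH}, and Stenzel \cite{St} extended the global formula to compact symmetric spaces.

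\subsection{Noncompact symmetric spaces}

On a symmetric space $G/K$ of the noncompact type, $F$ extends holomorphically only to a proper subdomain of $G_\C/K_\C$ in general. When $G$ is complex, Hall and Mitchell \cite[Thm.~3]{HM} nevertheless proved that
\begin{equation}\label{hm}
\|f\|^2=\text{``}\lim_{R\to\infty}\text{''}\,e^{t|\rho|^2}\int_{G/K}\int_{|Y|\le R}
|F(\exp_xiY)|^2j^{\mathrm c}(2Y)^{1/2}\frac{e^{-|Y|^2/t}}{(\pi t)^{d/2}}\,dY\,dx .
\end{equation}
Here $\rho$ is the half-sum of the positive roots, counted with multiplicity, and $j^{\mathrm c}$ is the Jacobian of the exponential map of the compact dual. The quotation marks indicate that the integral, which is defined for small $R$, is continued analytically along $(0,\infty)$ before the limit is taken.

The same authors later treated compact quotients of these spaces \cite{HMq} and odd-dimensional hyperbolic spaces \cite{HModd}, where the continuation acquires poles. For arbitrary $G/K$, Kr\"otz, \'Olafsson, and Stanton \cite{KOS} have an isometry formula of another kind, in which a pseudodifferential operator is applied to the integrals of $|F|^2$ over $G$-orbits.

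These results are all analogs of the global formula (\ref{rd.global}), and they all use a tube of fixed radius. On a general complete manifold there is no such tube, because its existence forces a lower bound on the sectional curvature \cite{LS}. We therefore look for an analog of the local formula (\ref{rd.local}). We know of no earlier analog even for the spaces in (\ref{hm}).

\subsection{The main result}

Let $M$ be a complete, connected, real-analytic Riemannian manifold of dimension $d$. Let $V$ be a real-valued, real-analytic function that is bounded below, and assume that
\[
H=-\Delta+V
\]
is non-negative on $C_c^\infty(M)$. The main case is $V=0$. We regard $\gamma$ as a measure on each tangent space.

Let $D$ denote the squared distance function, continued holomorphically near the diagonal. For small $z\in T_x(M)_\C$, put
\begin{equation}\label{phi}
\Phi_x(z)=\max_y\Big\{\frac{D(x,y)}{2s}-\frac{\re D(y,\exp_xz)}{t}\Big\},
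\end{equation}
where $y$ runs over a small real neighborhood of $x$. We will see that
\begin{equation}\label{phi2}
\Phi_x(X+iY)=\frac{|X|^2}{2s-t}+\frac{|Y|^2}{t}+\text{terms of higher order}.
\end{equation}
For small $R$, the set $\Omega_{x,R}=\{\Phi_x<R^2/t\}$ is therefore a slightly deformed ellipsoid, which we call a \emph{ball}.

\begin{theorem}\label{main.thm}
For each $x\in M$ and each sufficiently small $R$ (depending on $x$), there is a positive weight $w_{x,R}$ on $\Omega_{x,R}$, determined by $s$, $t$, and the germs of the metric and of $V$ at $x$, with the following properties. Let $f\in L^2(M)$ and $F=e^{-tH/2}f$, and put
\begin{align*}
G_F(x,R)&=\int_{\Omega_{x,R}}|F(\exp_xz)|^2w_{x,R}(z)\,dz,\\
N_f(x)&=\int_{T_x(M)}|f(\exp_xv)|^2\,d\gamma(v).
\end{align*}

1. \textbf{Analytic continuation}. The function $G_F$ extends real-analytically to $M\times(0,\infty)$.

2. The \textbf{global formula}. The extension is integrable over $M$ for every $R$, and
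\[
\int_MG_F(x,R)\,dx\quad\text{increases to}\quad\|f\|^2_{L^2(M)}\quad\text{as }R\to\infty .
\]

3. The \textbf{local formula}. We have
\[
\lim_{R\to\infty}\frac{2}{R^2}\int_0^RG_F(\cdot,r)\,r\,dr=N_f\quad\text{in }L^1(M).
\]
If $M$ is a symmetric space of the noncompact type, then no averaging is needed: $\lim_{R\to\infty}G_F(x,R)=N_f(x)$ for every $x$.
\end{theorem}

The weight is given by the convergent series (\ref{weight}) below. For $M=\R^d$ and $V=0$ it is the Gaussian in (\ref{rd.local}). The integral in Point 2 is computed exactly, for every $R$, by a function of $H$ that does not depend on the manifold (Theorem \ref{global.thm}). The theorem applies, for example, to the metric $dr^2+e^{2r^2}d\theta^2$ on $\R\times S^1$, whose curvature is unbounded below.

We prove Points 1--3 for a one-parameter family of functions $\G_F^\nu$, $\nu\ge d/2$, of which $G_F$ is the case $\nu=d$. On a space of the complex type, the integral of $\G_F^{d/2}$ over the base is exactly the function of $R$ in (\ref{hm}); see Section \ref{compare.sec}. Thus (\ref{hm}) is the integrated form of a formula that holds at every point. Section \ref{compare.sec} also shows that Point 1 fails without completeness.

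\subsection{Cancellation of singularities}

In \cite{HM} the singularities of $F$ disappear upon integration over $G$-orbits, by way of Faraut's Gutzmer formula \cite{Fa} and the explicit form of the spherical functions. Here they disappear in a single ball. The reason is an exact identity between $G_F(x,R)$ and an integral over a \emph{real} ball in $T_x(M)$, which involves only the functions $H^jF$ on $M$ itself. Completeness allows the real ball to grow without bound. Liouville's theorem for the geodesic flow then takes the place of Haar measure.

\subsection{Related methods and remaining questions}

The convergence estimate for the heat coefficients is Hadamard's \cite{Had}. These coefficients were used on Grauert tubes by Golse, Leichtnam, and Stenzel \cite{GLS}, who obtained inversion formulas on compact analytic manifolds. Our stationary phase calculation is of the kind developed by Sj\"ostrand \cite{Sj}. The limit in Theorem \ref{main.thm} is a Borel sum; compare \cite{LMS} for the heat equation on the line and \cite{LLT} for heat kernel expansions. The parameter $s$ comes from \cite{DH}, and the use of power series with non-negative coefficients to prove surjectivity comes from \cite{HM}.

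The results have three limitations. Unlike the weight in (\ref{hm}), ours depends on $R$ in general and is not in closed form. We remove the averaging in Point 3 only under the hypotheses of Theorem \ref{pointwise.thm}. Finally, our converse to Point 2 (Theorem \ref{surj.thm}) needs an a priori assumption on $F$, which is automatic on $G/K$ but which we have not removed in general. Theorem \ref{range.thm} gives a second description of the range that needs no such assumption.

\section{Preliminaries}

\subsection{The operator}

Since $M$ is complete, $H$ is essentially self-adjoint on $C_c^\infty(M)$ \cite{Sh}. We use the same letter for its closure. For any real-analytic $F$ we write
\[
A=\frac t2H,\qquad F_j=\frac{A^jF}{j!}.
\]
By Cauchy's estimates, $|F_j|\le C^{j+1}j!$ on a complex neighborhood of any given point. If $F=e^{-A}f$, then
\begin{equation}\label{poisson}
F_j=p_j(A)f,\qquad p_j(\lambda)=e^{-\lambda}\frac{\lambda^j}{j!}.
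\end{equation}
In particular, $\|F_j\|\le\|f\|$ and $\sum_jF_j=f$ in $L^2(M)$.

\begin{lemma}\label{elliptic.lem}
Fix $\delta>0$. Each point of $M$ has a complex neighborhood on which $e^{-\delta\sqrt H}h$ is holomorphic and bounded by $C\|h\|$ for all $h\in L^2(M)$.
\end{lemma}

\begin{proof}
The function $U(y,r)=(e^{-r\sqrt H}h)(y)$ solves the elliptic equation $(\partial_r^2-H)U=0$ on $M\times(0,2\delta)$, and $\|U\|^2_{L^2}\le2\delta\|h\|^2$. The coefficients are analytic, so the interior estimates of \cite{MN} give $|\partial^\alpha U|\le C^{|\alpha|+1}\alpha!\,\|U\|_{L^2}$ near any interior point.
\end{proof}

\subsection{Formal Gaussian integrals}

A \emph{symbol} is a formal series $B=\sum_k\hbar^kB_k$ whose coefficients are holomorphic on a common neighborhood of $0\in\C^N$ and satisfy $|B_k|\le C^{k+1}k!$ there. A product of symbols is a symbol.

Suppose that $S$ is holomorphic near $0$, with $S(0)=0$ and a nondegenerate critical point at $0$. Choose Morse coordinates $\xi$, so that $S=\xi\cdot\xi$. If $\omega=B\,d\xi$ is a formal series of holomorphic $N$-forms, define
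\[
\langle\omega\rangle_S=e^{\hbar\Delta_\xi/4}B\big|_{\xi=0}\in\C[[\hbar]].
\]
This is the formal expansion of $(\pi\hbar)^{-N/2}\int e^{-S/\hbar}\omega$. The next lemma is standard.

\begin{lemma}\label{invariance.lem}
A change of Morse coordinates multiplies $\langle\omega\rangle_S$ by a sign that does not depend on $\omega$.
\end{lemma}

\begin{proof}
From the definition, $\hbar\langle d\alpha\rangle_S=\langle dS\wedge\alpha\rangle_S$ for every $(N-1)$-form $\alpha$. Let $\chi$ be a biholomorphic germ preserving $\xi\cdot\xi$. The maps $\chi_\theta(\xi)=\chi(\theta\xi)/\theta$, $0\le\theta\le1$, also preserve $\xi\cdot\xi$. Hence the vector field $Z=(d\chi_\theta)^{-1}\partial_\theta\chi_\theta$ satisfies $ZS=0$, and
\[
\hbar\,\partial_\theta\langle\chi_\theta^*\omega\rangle_S
=\hbar\langle d\,\iota_Z\chi_\theta^*\omega\rangle_S
=\langle(ZS)\chi_\theta^*\omega\rangle_S=0 .
\]
The map $\chi_0$ is linear and complex orthogonal, so it commutes with $\Delta_\xi$ and has determinant $\pm1$.
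\end{proof}

When $S$ is real on $\R^N$ and has a minimum at $0$, we fix the sign by using real, positively oriented Morse coordinates.

To turn formal series into integrals we use the gamma distribution functions
\[
P_\kappa(\sigma)=\frac1{\Gamma(\kappa)}\int_0^\sigma u^{\kappa-1}e^{-u}du,\qquad\kappa,\sigma>0 .
\]
We set $P_0(\sigma)=1$ for $\sigma>0$, and $P_\kappa(\sigma)=0$ for $\sigma\le0$. Then $P_\kappa(\sigma)$ increases to $1$ as $\sigma\to\infty$. Its continuation to $\re\sigma>0$ satisfies $|P_\kappa(\sigma)|\le|\sigma|^\kappa/\Gamma(\kappa+1)$. If $Q$ is a homogeneous polynomial of degree $m$ on $\R^N$, polar coordinates and the beta integral give
\begin{equation}\label{beta}
\int_{\R^N}Q(\xi)P_\kappa(\sigma-|\xi|^2)e^{-|\xi|^2}d\xi
=P_{\kappa+(m+N)/2}(\sigma)\int_{\R^N}Q(\xi)e^{-|\xi|^2}d\xi .
\end{equation}

\begin{lemma}\label{borel.lem}
Suppose that $S$ is real on $\R^N$, with a nondegenerate minimum at $0$. Let $B$ be a symbol and write $\langle B\,dy\rangle_S=\sum_nc_n\hbar^n$. Then for $\kappa\ge0$ and small $\sigma>0$,
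\[
\pi^{-N/2}\int_{S<\sigma}e^{-S}\sum_kB_kP_{k+\kappa}(\sigma-S)\,dy=\sum_nc_nP_{n+\kappa+N/2}(\sigma),
\]
and both series converge absolutely.
\end{lemma}

\begin{proof}
In real Morse coordinates we may assume that $S=|\xi|^2$. Let $B_{k,m}$ be the part of degree $m$ in the Taylor series of $B_k$. Then $|B_{k,m}(\xi)|\le C^{k+m+1}k!\,|\xi|^m$, so for small $\sigma$ the double series over $k$ and $m$ converges absolutely and uniformly on the domain of integration. Apply (\ref{beta}) to each term. Odd $m$ contribute nothing, and
\[
\pi^{-N/2}\int B_{k,2l}\,e^{-|\xi|^2}d\xi=\frac{\Delta_\xi^lB_k(0)}{4^l\,l!}.
\]
Collecting the terms with $k+l=n$ gives the result.
\end{proof}

\subsection{The heat coefficients}

Fix $x\in M$. We use normal coordinates at $x$, so that $x=0$ and $\exp_xv=v$. An analytic orthonormal frame identifies the nearby tangent spaces with $\R^d$, and $\exp_yY$ is holomorphic in $(y,Y)$ near $(0,0)$.

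\begin{lemma}\label{hadamard.lem}
There is a symbol $u(y,\xi)=\sum_k\hbar^ku_k(y,\xi)$ such that for every holomorphic germ $F$ and all $y$ near $0$,
\begin{equation}\label{hadamard}
\sum_j\hbar^jF_j(y)=e^{\hbar\Delta_\xi/4}\Big[u(y,\xi)\,F\big(\exp_y(i\sqrt{2t}\,\xi)\big)\Big]_{\xi=0}.
\end{equation}
\end{lemma}

\begin{proof}
Let $J(y,Y)$ be the Jacobian of $\exp_y$, and let $L$ be the operator $J^{1/2}HJ^{-1/2}$ written in the normal coordinates $Y$ centered at $y$. Put $U_0=1$ and
\[
U_k(y,Y)=-\frac12\int_0^1\theta^{k-1}(LU_{k-1})(y,\theta Y)\,d\theta .
\]
Then $(2\pi\tau)^{-d/2}e^{-|Y|^2/2\tau}J^{-1/2}\sum_k\tau^kU_k$ is the formal fundamental solution of $\partial_\tau+H/2$ \cite[Sect.~2.5]{BGV}. Integrate it against $F$, cut off near $y$, and expand in powers of $\tau$. The resulting series $K_\tau F(y)$ satisfies $K_0F=F$ and $\partial_\tau K_\tau F=-K_\tau HF/2$. Therefore
\[
\sum_j\frac{(-\tau H/2)^j}{j!}F(y)=e^{\tau\Delta_Y/2}\Big[\sum_k\tau^k(J^{1/2}U_k)(y,Y)F(\exp_yY)\Big]_{Y=0}.
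\]
The substitution $\tau=-t\hbar$, $Y=i\sqrt{2t}\,\xi$ gives (\ref{hadamard}), with
\[
u_k(y,\xi)=(-t)^k(J^{1/2}U_k)(y,i\sqrt{2t}\,\xi).
\]

The coefficients of $L$ are bounded and holomorphic on a polydisc of some radius $2r$. To estimate $U_k$ on the polydisc of radius $r$, shrink the radius by $r/k$ at each of the $k$ steps of the recursion. By Cauchy's estimates, step $j$ multiplies the supremum by at most $Ck^2/j$. Thus $|U_k|\le C^kk^{2k}/k!\le(e^2C)^kk!$.
\end{proof}

\section{Strategy for a local isometry formula}

Formally, $f=\sum_jF_j$. We therefore replace $s$ and $t$ by $\hbar s$ and $\hbar t$ and expand $N_f(x)$ in powers of $\hbar$. For any real-analytic germ $F$ at $x$, this leads to the real numbers $c_n$ defined by
\begin{equation}\label{cn}
\sum_n\hbar^nc_n=e^{s\hbar\Delta_v/2}\Big[\sum_{j,k}\hbar^{j+k}(F_j\overline{F_k})(\exp_xv)\Big]_{v=0}.
\end{equation}
The series $\sum_nc_n$ need not converge. For $\nu\ge d/2$ and small $\sigma$, we consider instead
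\begin{equation}\label{gnu}
\G_F^\nu(x,\sigma)=\sum_nc_nP_{n+\nu}(\sigma).
\end{equation}
Throughout, $\sigma=R^2/t$ and $\mu=\nu-d/2$.

The expression in brackets in (\ref{cn}) is a symbol. Lemma \ref{borel.lem}, with $S=|v|^2/2s$, shows that (\ref{gnu}) converges for small $\sigma$ and that
\begin{equation}\label{real}
\G_F^\nu(x,\sigma)=\sum_{j,k}\int_{T_x(M)}(F_j\overline{F_k})(\exp_xv)\,
P_{j+k+\mu}\Big(\sigma-\frac{|v|^2}{2s}\Big)\,d\gamma(v).
\end{equation}
This representation involves only real points, and it will provide the analytic continuation. First we show that $\G_F^d$ has a second representation, as a positive integral of $|F|^2$ over a complex ball.

\section{Partial isometry on a complex ball}

The result of this section is purely local.

\begin{theorem}[Partial Isometry Formula]\label{partial.thm}
For each $x\in M$ there is a symbol $b=\sum_k\hbar^kb_k$ on $T_x(M)_\C\cong\R^{2d}$, with real coefficients and $b_0(0)>0$, such that
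\begin{equation}\label{weight}
w_{x,R}(z)=e^{-\Phi_x(z)}\sum_{k\ge0}b_k(z)\,P_k\Big(\frac{R^2}t-\Phi_x(z)\Big)
\end{equation}
is positive on $\Omega_{x,R}$ for small $R$. For every holomorphic germ $F$ at $x$ and all sufficiently small $R$,
\begin{equation}\label{partial}
\int_{\Omega_{x,R}}|F(\exp_xz)|^2w_{x,R}(z)\,dz=\G_F^d(x,R^2/t).
\end{equation}
\end{theorem}

\begin{proof}
Work in normal coordinates, and put $F^*(z)=\overline{F(\bar z)}$. Since $H$ has real coefficients, $(F^*)_k=\overline{F_k}$ at real points. Insert (\ref{hadamard}) into (\ref{cn}) twice, once for $F$ and once for $F^*$. This gives $\sum_n\hbar^nc_n=\langle\omega\rangle_S$, where, in the variables $(y,\xi,\xi')\in\C^{3d}$,
\begin{gather*}
S=\frac{y\cdot y}{2s}+\xi\cdot\xi+\xi'\cdot\xi',\\
\omega=(2s)^{-d/2}\,u(y,\xi)\,u(y,\xi')\,F(z)F^*(z')\,dy\,d\xi\,d\xi',\\
z=\exp_y(i\sqrt{2t}\,\xi),\qquad z'=\exp_y(i\sqrt{2t}\,\xi').
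\end{gather*}
We will evaluate this formal integral in a different order.

The functions $(y,z,z')$ are holomorphic coordinates near the origin. Since $D(y,z)=-2t\,\xi\cdot\xi$, we have
\[
S=\frac{y\cdot y}{2s}-\frac{D(y,z)+D(y,z')}{2t}.
\]
At the origin, the Hessian of $S$ in $y$ is $(1/s-2/t)I$, which is negative definite because $s>t/2$. The Morse lemma with parameters gives coordinates $(\eta,z,z')$ in which
\[
S=\eta\cdot\eta+\Phi(z,z'),
\]
where $\Phi$ is the critical value of $S$ with respect to $y$.

If $z'=\bar z$, then $S$ is real and strictly concave for real $y$ near $0$, and its critical point is its real maximum point. Thus $\Phi(z,\bar z)$ is the function $\Phi_x(z)$ of (\ref{phi}). For $z=X+iY$, its quadratic part is
\[
\max_y\Big\{\frac{|y|^2}{2s}-\frac{|y-X|^2}{t}\Big\}+\frac{|Y|^2}{t}=\frac{|X|^2}{2s-t}+\frac{|Y|^2}t .
\]
This proves (\ref{phi2}) and shows that $\Phi_x$ has a nondegenerate minimum.

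Now write $z=X+iY$ and $z'=X-iY$ with $X,Y\in\C^d$. Then
\[
\omega=F(z)F^*(z')\,B(\eta,X,Y)\,d\eta\,dX\,dY,
\]
where $B$ is a symbol that does not depend on $F$. Complete $\eta$ to a system of Morse coordinates for $S$ by adjoining real, positively oriented Morse coordinates for $\Phi$, which depend only on $(X,Y)$. By Lemma \ref{invariance.lem},
\begin{equation}\label{reordered}
\sum_n\hbar^nc_n=\big\langle F(z)F^*(z')\,\tilde b\,dX\,dY\big\rangle_\Phi,\qquad
\tilde b=\pm e^{\hbar\Delta_\eta/4}B\big|_{\eta=0}.
\end{equation}
The series $\tilde b$ is a symbol, because Cauchy's estimates give
\[
\frac{|\Delta_\eta^lB_k|}{l!}\le C^{k+l+1}\frac{(2l)!\,k!}{l!}\le(4C)^{k+l+1}(k+l)! .
\]

For real $X$ and $Y$ we have $F(z)F^*(z')=|F(z)|^2$. Since the $c_n$ and $\Phi$ are real, (\ref{reordered}) remains true with $\tilde b$ replaced by its real part. Put $b=\pi^{-d}\re\tilde b$. Lemma \ref{borel.lem}, with $N=2d$ and $\kappa=0$, now gives (\ref{partial}).

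For $F=1$ we have $c_0=1$, which forces $b_0(0)>0$. The terms with $k\ge1$ in (\ref{weight}) have absolute sum at most $C\sum_{k\ge1}(C\sigma)^k$. Hence $w_{x,R}>0$ for small $R$.
\end{proof}

Choose $R_x$ so small that, for $R<R_x$, the series (\ref{weight}) converges and is positive and $\Omega_{x,R}$ is a round ball in real Morse coordinates. By rescaling this ball, we see that the left side of (\ref{partial}) is real-analytic in $R<R_x$ as long as $F$ is holomorphic near the closure of $\Omega_{x,R}$. It follows that the weight is canonical. Indeed, (\ref{partial}) prescribes the integral of $|F|^2$ for every polynomial $F$, and this determines $w_{x,R}$ by polarization and the Stone--Weierstrass theorem. In particular, the weights are preserved by local isometries that preserve $V$.

For $M=\R^d$ and $V=0$, we have $u=1$ and the symbol $B$ is constant. The weight is then the Gaussian in (\ref{rd.local}).

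\section{Global isometry}

We now let the real ball in (\ref{real}) grow. The geodesic flow preserves both $|v|$ and the Liouville measure $dv\,dx$. Consequently,
\begin{equation}\label{liouville}
\int_M\int_{T_x(M)}h(\exp_xv)\,m(|v|)\,d\gamma(v)\,dx=\int_Mh(y)\,dy\int_{\R^d}m(|v|)\,d\gamma(v)
\end{equation}
for $h\in L^1(M)$ and bounded measurable $m$. In particular, $\int_MN_f\,dx=\|f\|^2$.

\begin{proposition}\label{continue.prop}
Suppose $F\in\Dom(e^{2\delta\sqrt H})$ for some $\delta>0$. There is $\sigma_1>0$ such that the right side of (\ref{real}) is real-analytic on $M\times(0,\sigma_1)$ and integrable over $M$ for $\sigma<\sigma_1$, with
\begin{equation}\label{integrated}
\int_M\G_F^\nu(x,\sigma)\,dx=\sum_n\frac{t^n}{n!}\|H^{n/2}F\|^2P_{n+\nu}(\sigma).
\end{equation}
If $F=e^{-A}f$ with $f\in L^2(M)$, we may take $\sigma_1=\infty$.
\end{proposition}

\begin{proof}
Put $\epsilon_j=\|e^{\delta\sqrt H}F_j\|$, and let $\sigma_1$ be the radius of convergence of
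\begin{equation}\label{majorant}
\sum_{j,k}\epsilon_j\epsilon_k\frac{\sigma^{j+k}}{(j+k)!}.
\end{equation}
The inequality $\lambda^j\le(2j)!\,\delta^{-2j}e^{\delta\sqrt\lambda}$ gives $\epsilon_j\le C^{j+1}j!$, so $\sigma_1>0$. If $F=e^{-A}f$, the inequality $p_j(\lambda)\le2^je^{-\lambda/2}$ gives $\epsilon_j\le C2^j$, so $\sigma_1=\infty$.

Choose an analytic orthonormal frame and substitute $v=\sqrt{2s\sigma}\,\xi$. The $(j,k)$ term of (\ref{real}) becomes
\[
\Big(\frac\sigma\pi\Big)^{d/2}\int_{|\xi|<1}(F_j\overline{F_k})\big(\exp_x(\sqrt{2s\sigma}\,\xi)\big)\,
P_{j+k+\mu}\big(\sigma(1-|\xi|^2)\big)\,e^{-\sigma|\xi|^2}d\xi .
\]
Since $M$ is complete, the exponential map is real-analytic on all of $T(M)$. Fix a point of $M\times(0,\sigma_1)$. The points $\exp_x(\sqrt{2s\sigma}\,\xi)$, $|\xi|\le1$, form a compact set, which is covered by finitely many of the complex neighborhoods in Lemma \ref{elliptic.lem}. On these, $F_j$ and the continuation of $\overline{F_j}$ are bounded by $C\epsilon_j$. All the terms are therefore holomorphic in $(x,\sigma)$ on one complex neighborhood of the given point. Their sum is dominated there by a constant times (\ref{majorant}), evaluated at $|\sigma|$. This proves analyticity.

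The same majorant and (\ref{liouville}) show that the series converges absolutely in $L^1(M)$. By (\ref{liouville}) and (\ref{beta}), the integral of the $(j,k)$ term is $\langle F_j,F_k\rangle P_{j+k+\nu}(\sigma)$. Finally,
\[
\sum_{j+k=n}\langle F_j,F_k\rangle=\frac{2^n}{n!}\langle A^nF,F\rangle=\frac{t^n}{n!}\|H^{n/2}F\|^2 ,
\]
which gives (\ref{integrated}).
\end{proof}

\begin{theorem}[Global Isometry Formula]\label{global.thm}
Let $f\in L^2(M)$, $F=e^{-tH/2}f$, and $\nu\ge d/2$. Then $\G_F^\nu$ extends real-analytically to $M\times(0,\infty)$, and
\begin{equation}\label{spectral}
\int_M\G_F^\nu(x,\sigma)\,dx=\langle\beta^\nu_\sigma(H)f,f\rangle,\qquad
\beta_\sigma^\nu(\lambda)=\sum_np_n(t\lambda)P_{n+\nu}(\sigma).
\end{equation}
This quantity is real-analytic in $\sigma$ and increases to $\|f\|^2$ as $\sigma\to\infty$.
\end{theorem}

\begin{proof}
The extension is given by Proposition \ref{continue.prop}, and (\ref{spectral}) is (\ref{integrated}). The coefficients $t^n\|H^{n/2}F\|^2/n!=\langle p_n(tH)f,f\rangle$ are non-negative and have sum $\|f\|^2$. Analyticity follows from the bound on $P_\kappa$, and the limit follows from monotone convergence.
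\end{proof}

Together with Theorem \ref{partial.thm}, this proves Points 1 and 2 of Theorem \ref{main.thm}.

\section{The local isometry formula}

It remains to identify the limit before integration over $x$. In this section, $F=e^{-A}f$ with $f\in L^2(M)$, and $\nu\ge d/2$.

\begin{theorem}[Local Isometry Formula, $L^1$ Version]\label{l1.thm}
We have
\[
\lim_{\sigma\to\infty}\frac1\sigma\int_0^\sigma\G_F^\nu(\cdot,\sigma')\,d\sigma'=N_f\quad\text{in }L^1(M).
\]
\end{theorem}

\begin{proof}
For $\psi\ge0$, the Laplace transform of $\sigma\mapsto P_\kappa(\sigma-\psi)$ is $e^{-q\psi}q^{-1}(1+q)^{-\kappa}$. Inverting along the line $q=(1+i\eta)/\sigma$, $\eta\in\R$, gives
\[
\frac1\sigma\int_0^\sigma P_\kappa(\sigma'-\psi)\,d\sigma'
=\frac1{2\pi}\int_\R\frac{e^{1+i\eta}}{(1+i\eta)^2}\,e^{-q\psi}(1+q)^{-\kappa}\,d\eta .
\]
Insert this into (\ref{real}). Since $|1+q|\ge1+1/\sigma$ and $\|F_j\|\le\|f\|$, the sums over $j$ and $k$ converge absolutely. By (\ref{poisson}),
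\[
\sum_j(1+q)^{-j}F_j=e^{-qA/(1+q)}f=:f_q .
\]
The mean in the statement therefore equals
\[
\frac1{2\pi}\int_\R\frac{e^{1+i\eta}}{(1+i\eta)^2}(1+q)^{-\mu}
\bigg[\int_{T_x(M)}(f_q\overline{f_{\bar q}})(\exp_xv)\,e^{-q|v|^2/2s}d\gamma(v)\bigg]d\eta .
\]
We have $\re(q/(1+q))>0$. Hence $\|f_q\|\le\|f\|$, and $f_q\to f$ as $\sigma\to\infty$ with $\eta$ fixed. The same holds for $f_{\bar q}$. By (\ref{liouville}), the function of $x$ in brackets has $L^1$ norm at most $\|f\|^2$ and tends to $N_f$ in $L^1(M)$. The integral of $e^{1+i\eta}(1+i\eta)^{-2}$ over $\R$ is $2\pi$, so dominated convergence completes the proof.
\end{proof}

To remove the averaging, we use the fact that $F_j$ is spectrally concentrated within about $\sqrt j$ of $A=j$. Multiplication by a Lipschitz function mixes these spectral pieces only weakly.

\begin{theorem}[Local Isometry Formula, Pointwise Version]\label{pointwise.thm}
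Suppose that $\exp_x$ is a diffeomorphism. Let $a(y)\,dy$ be the image of $\gamma$ under $\exp_x$, and let $\psi(y)=\operatorname{dist}(x,y)^2/2s$. If $(1+\psi)^2a$ and $|\nabla a|$ are bounded, then
\[
\lim_{\sigma\to\infty}\G_F^\nu(x,\sigma)=\int_M|f|^2a\,dy=N_f(x).
\]
\end{theorem}

\begin{proof}
By (\ref{real}),
\[
\G_F^\nu(x,\sigma)=\sum_{j,k}\langle m_{j+k}F_j,F_k\rangle,\qquad m_n=a\,P_{n+\mu}(\sigma-\psi).
\]
Let $N=\lfloor\sqrt{\sigma/2}\rfloor\ge1$ and $f_N=\sum_{j<N^2}F_j$. Since $f_N\to f$, it suffices to prove that each of the three sums in
\begin{align}
\G_F^\nu(x,\sigma)-\langle af_N,f_N\rangle
&=\sum_{j,k<N^2}\langle(m_{j+k}-a)F_j,F_k\rangle+\sum_{j,k\ge N^2}\langle m_{j+k}F_j,F_k\rangle\notag\\
&\quad+2\re\sum_{j<N^2\le k}\langle m_{j+k}F_j,F_k\rangle\label{three}
\end{align}
tends to zero. Constants below are independent of $\sigma$, $j$, and $k$.

\emph{The size of the pieces.} Put
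\[
\alpha_j^2=\|F_j\|^2+\frac{\|(A-j)F_j\|^2}{j+1}.
\]
Stirling's formula gives $\sqrt{j+1}\,p_j(\lambda)\le C$. Also, for $\lambda>0$,
\[
\sum_jp_j(\lambda)\frac{(\lambda-j-1)^2}{j+1}=\frac1\lambda\sum_jp_{j+1}(\lambda)(\lambda-j-1)^2\le1,
\]
because a Poisson variable of mean $\lambda$ has variance $\lambda$. By (\ref{poisson}) and the spectral theorem, $\sum_j\sqrt{j+1}\,\alpha_j^2\le C\|f\|^2$. The Cauchy--Schwarz inequality then shows that the sequence
\[
e_l=\sum_{l\le\sqrt j<l+1}\alpha_j,\qquad l=0,1,2,\dots,
\]
is square-summable.

\emph{The first two sums.} The number $P_{n+\mu}(\sigma-\psi)$ is the probability that $T+\psi<\sigma$, where $T$ is a gamma variable with mean and variance $n+\mu$. By Chebyshev's inequality,
\[
\big|P_{n+\mu}(\sigma-\psi)-\mathbf 1_{n<\sigma}\big|\le\min\Big\{1,\frac{n+\mu+(\mu+\psi)^2}{(\sigma-n)^2}\Big\}.
\]
Since $(1+\psi)^2a$ is bounded and $|\sqrt\sigma-\sqrt2N|\le\sqrt2$, this gives
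\[
\|m_n-a\mathbf 1_{n<2N^2}\|_\infty\le C\big(1+|\sqrt n-\sqrt2N|\big)^{-2}.
\]
If $j$ and $k$ lie on the same side of $N^2$, then
\[
|\sqrt{j+k}-\sqrt2N|\ge\frac{|\sqrt j-N|+|\sqrt k-N|}{2\sqrt2}.
\]
The first two sums in (\ref{three}) are therefore bounded by
\[
C\Big(\sum_l\frac{e_l}{1+|l-N|}\Big)^2 .
\]
This tends to zero, because the convolution of two square-summable sequences vanishes at infinity.

\emph{The third sum.} For $n\ge1$ we have $0\le P'_{n+\mu}\le1$. Since $|\nabla\psi|^2=2\psi/s$, the functions $m_n$, $n\ge1$, are uniformly bounded and uniformly Lipschitz. Since $V$ is bounded below,
\[
\|\nabla F_j\|^2\le\langle HF_j,F_j\rangle+C\|F_j\|^2\le C(j+1)\alpha_j^2 .
\]
For a bounded Lipschitz function $m$, Green's formula reads
\[
\langle mAF_j,F_k\rangle-\langle mF_j,AF_k\rangle
=\frac t2\int_M\nabla m\cdot\big(\overline{F_k}\,\nabla F_j-F_j\nabla\overline{F_k}\big)\,dy .
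\]
(The last two displays extend from $C_c^\infty(M)$ to $\Dom(H)$ because the former is a core.) Replace $AF_j$ by $jF_j$ and $AF_k$ by $kF_k$, and estimate the errors by the definition of $\alpha_j$. For $j<k$ we obtain
\[
(k-j)\,|\langle m_{j+k}F_j,F_k\rangle|\le C(\sqrt j+\sqrt k)\,\alpha_j\alpha_k .
\]
Combined with the trivial bound, this gives
\[
|\langle m_{j+k}F_j,F_k\rangle|\le\frac{C\alpha_j\alpha_k}{1+\sqrt k-\sqrt j}.
\]
By Hilbert's inequality, the third sum in (\ref{three}) is at most
\[
C\sum_{l<N\le l'}\frac{e_le_{l'}}{l'-l}\le C\pi\Big(\sum_le_l^2\Big)^{1/2}\Big(\sum_{l'\ge N}e_{l'}^2\Big)^{1/2},
\]
which tends to zero.
\end{proof}

On a symmetric space of the noncompact type, $a=(2\pi s)^{-d/2}e^{-\psi}/J$. As a function of the radial variable in the Weyl chamber, $J$ is a product of factors $\sinh\alpha/\alpha$, where $\alpha$ runs over the positive roots with multiplicity. Thus $J\ge1$ and $\log J$ is Lipschitz, and Theorem \ref{pointwise.thm} applies at every point. This completes the proof of Theorem \ref{main.thm}.

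\section{Surjectivity theorems}

The first result is a converse to the global formula. Its proof follows the argument of \cite[Thm.~8]{HM}.

\begin{theorem}\label{surj.thm}
Suppose $F\in\Dom(e^{\delta\sqrt H})$ for some $\delta>0$, so that Proposition \ref{continue.prop} defines $G_F(R)=\int_MG_F(x,R)\,dx$ for small $R$. If $G_F(R)$ continues analytically to $(0,\infty)$ and has a finite limit at infinity, then $F=e^{-tH/2}f$ for a unique $f\in L^2(M)$.

If $M=G/K$ and $V$ is constant, the first hypothesis holds for every function $F$ that is holomorphic on a tube and has $\int_MG_F(x,R)\,dx<\infty$ for some small $R$.
\end{theorem}

\begin{proof}
Let $g(\sigma)=G_F(\sqrt{t\sigma})$. By (\ref{integrated}), for small $\sigma$,
\[
\sigma^{1-d}e^\sigma g'(\sigma)=\sum_n\frac{t^n\|H^{n/2}F\|^2}{n!\,(n+d-1)!}\,\sigma^n .
\]
By Pringsheim's theorem, a power series with non-negative coefficients and finite radius of convergence is singular at the positive real point of its circle of convergence. The series is therefore entire, and $g(\sigma)$ equals the right side of (\ref{integrated}), with $\nu=d$, for all $\sigma$. Letting $\sigma\to\infty$ gives $\sum_nt^n\|H^{n/2}F\|^2/n!<\infty$, that is, $F\in\Dom(e^{A})$. Take $f=e^AF$. Uniqueness follows from the injectivity of $e^{-A}$.

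On $G/K$, the mean value inequality and Cauchy's estimates give
\[
|H^jF(x)|^2\le C^{j+1}((2j)!)^2\,G_F(x,R),
\]
where $C$ is independent of $x$ by homogeneity. Integrating over $x$ and using essential self-adjointness, we find that $F\in\Dom(H^j)$ for all $j$, with $\|H^jF\|\le C^{j+1}(2j)!$ for a new constant $C$. Hence $F\in\Dom(\cosh(\delta\sqrt H))$ for small $\delta$.
\end{proof}

On an arbitrary $M$, the a priori assumption can be avoided by using the inversion integral. For real-analytic $F$ and small $\sigma$, define
\[
I_F(x,\sigma)=\pi^{-d/2}\int_{|\xi|^2<\sigma}F\big(\exp_x(i\sqrt{2t}\,\xi)\big)\,e^{-|\xi|^2}
\sum_ku_k(x,\xi)P_k(\sigma-|\xi|^2)\,d\xi .
\]
By Lemmas \ref{borel.lem} and \ref{hadamard.lem},
\begin{equation}\label{inv}
I_F(x,\sigma)=\sum_jF_j(x)P_{j+d/2}(\sigma).
\end{equation}
For $x$ in a compact set, this series converges uniformly when $\sigma$ is small.

\begin{theorem}\label{range.thm}
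A real-analytic function $F$ on $M$ has the form $e^{-tH/2}f$, with $f\in L^2(M)$, if and only if $I_F$ extends real-analytically to $M\times(0,\infty)$ and $\sup_\sigma\|I_F(\cdot,\sigma)\|_{L^2(M)}<\infty$. In that case, $I_F(\cdot,\sigma)\to f$ in $L^2(M)$ as $\sigma\to\infty$.
\end{theorem}

\begin{proof}
Suppose $F=e^{-A}f$. The bound $\epsilon_j\le C2^j$ and Lemma \ref{elliptic.lem} show that (\ref{inv}) is analytic on $M\times(0,\infty)$. It is obtained by applying to $f$ the function $\sum_jp_jP_{j+d/2}(\sigma)$ of $A$, which increases from $0$ to $1$ with $\sigma$. This gives the bound and the limit.

For the converse, let $\phi\in C_c^\infty(M)$ and put $E_\phi(\sigma)=e^\sigma\partial_\sigma\langle I_F(\cdot,\sigma),\phi\rangle$. For small $\sigma$,
\[
E_\phi(\sigma)=\sum_j\langle F_j,\phi\rangle\frac{\sigma^{j+d/2-1}}{\Gamma(j+d/2)} .
\]
Let $\mathcal I$ denote integration from $0$ to $\sigma$. The relation $AF_j=(j+1)F_{j+1}$ gives
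\begin{equation}\label{volterra}
\sigma E_\phi-\tfrac d2\,\mathcal IE_\phi=\mathcal I^2E_{A\phi}
\end{equation}
for small $\sigma$, and hence for all $\sigma$ by analyticity.

For $q>1$, an integration by parts shows that the (improper) Laplace transform of $E_\phi$ is $\langle h(q),\phi\rangle$, where
\[
h(q)=(q-1)\int_0^\infty e^{-(q-1)\sigma}I_F(\cdot,\sigma)\,d\sigma .
\]
The function $h$ is smooth and bounded with values in $L^2(M)$. Transforming (\ref{volterra}) gives $-h'-(d/2q)\,h=q^{-2}Ah$ in the sense of distributions on $M$. Thus
\[
U(\theta)=\theta^{-d/2}h(1/\theta),\qquad0<\theta<1,
\]
satisfies $U'=AU$. Essential self-adjointness implies that $U(\theta)\in\Dom(A)$. Applying spectral projections, we obtain $U(\theta)=e^{-(\theta'-\theta)A}U(\theta')$ for $\theta<\theta'<1$. If $f$ is a weak limit point of $U(\theta')$ as $\theta'\to1$, then $U(\theta)=e^{-(1-\theta)A}f$.

Finally, $\langle I_F(\cdot,\sigma),\phi\rangle=\langle F,\phi\rangle\sigma^{d/2}/\Gamma(d/2+1)+O(\sigma^{d/2+1})$ as $\sigma\to0$. Hence $\langle U(\theta),\phi\rangle\to\langle F,\phi\rangle$ as $\theta\to0$, and $F=e^{-A}f$.
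\end{proof}

\section{Comparison with the results of Hall and Mitchell}\label{compare.sec}

\subsection{From balls to tubes}

Let $M=G/K$ be any symmetric space of the noncompact type, with $V$ constant. By homogeneity, one small value of $R$ is admissible for all $x$.

If $\exp_xz=\exp_y(iY)$, then using $y$ as a competitor in (\ref{phi}) gives $\Phi_x(z)\ge|Y|^2/t$. If $y=x$, then $x$ is the critical point in (\ref{phi}) and equality holds. The images of the balls $\Omega_{x,R}$ therefore cover exactly the tube $\{\exp_y(iY):|Y|<R\}$. By Tonelli's theorem, $\int_MG_F(x,R)\,dx$ is the integral of $|F|^2$ over this tube against a positive $G$-invariant measure. Point 2 of Theorem \ref{main.thm} thus has the same shape as (\ref{hm}).

Now suppose that $G$ is complex, and take $V=-|\rho|^2$, which absorbs the factor $e^{t|\rho|^2}$ into $|F|^2$. According to \cite[Thm.~6]{HM}, the function of $R$ in (\ref{hm}) equals $\langle\beta(H)f,f\rangle$, where
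\[
\beta(\lambda)=e^{-t\lambda}\int_{|y|\le2R}e^{\sqrt\lambda\,y_1}\frac{e^{-|y|^2/4t}}{(4\pi t)^{d/2}}\,dy .
\]
Expanding $e^{\sqrt\lambda\,y_1}$ and using (\ref{beta}) shows that $\beta=\beta^{d/2}_{R^2/t}$. By (\ref{spectral}), the function in (\ref{hm}) is precisely
\[
\int_{G/K}\G_F^{d/2}(x,R^2/t)\,dx ,
\]
and Theorem \ref{pointwise.thm} identifies the limit of the integrand at every point.

The functions $\G_F^{d/2}$ and $\G_F^d$ determine each other. Indeed, by (\ref{gnu}),
\[
\G_F^d(x,\sigma)=\int_0^\sigma\G_F^{d/2}(x,\sigma-\sigma')\,dP_{d/2}(\sigma'),
\]
which is an Abel integral equation. In terms of tubes, passing to $\nu=d$ replaces the sharp cutoff $|Y|\le R$ in (\ref{hm}) by the factor $P_{d/2}((R^2-|Y|^2)/t)$.

\subsection{The need for completeness}

The function $G_F(x,R)$ is defined for small $R$ on any real-analytic Riemannian manifold, but without completeness it may fail to continue. Let $M$ be the planar sector $0<r<1$, $0<\theta<3\pi/2$, let $H$ be the Dirichlet Laplacian, and take $s=t$. Let
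\[
f=J_{2/3}(kr)\sin(2\theta/3),
\]
where $k$ is a positive zero of the Bessel function $J_{2/3}$. Then $f$ is an eigenfunction, so $F$ is a multiple of $f$. The weight is $(\pi t)^{-2}e^{-|z|^2/t}$, and hence
\[
G_F(x,R)=\sum_\alpha\frac{t^{|\alpha|}\,|\partial^\alpha F(x)|^2}{\alpha!}\,P_{|\alpha|+2}(R^2/t).
\]
Suppose that this continued analytically to $(0,\infty)$ for some $x$. As in the proof of Theorem \ref{surj.thm}, Pringsheim's theorem would imply that the Taylor series of $F$ at $x$ is entire. This is impossible, since $\nabla f$ is unbounded near the vertex of the sector.

\end{document}
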